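\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\h}{{\rm h}}
\newcommand{\vv}{{\rm v}}
\newcommand{\nh}{\nabla_{\rm h}}
\newcommand{\Dh}{\Delta_{\rm h}}
\newcommand{\ee}{\mathsf e}
\newcommand{\dd}{\mathsf d}
\newcommand{\TT}{\mathsf T}
\newcommand{\kk}{\mathsf k}
\newcommand{\NN}{\mathcal N}
\newcommand{\DD}{\mathcal D}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\bu}{\mathbf u}
\newcommand{\bB}{\mathbf B}

\begin{document}
\title[Nonexistence for an anisotropic MHD system]{Nonexistence of suitable weak solutions to the 3D incompressible MHD system with horizontal magnetic diffusion}
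\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Leray's existence theory breaks down for the incompressible MHD system on $\R^3$ with full viscosity and only horizontal magnetic diffusion. There are external forces, arbitrarily small in $L^1_tL^2_x$ and smooth for $t>0$, for which the system with zero initial data has no suitable weak solution on any time interval. The obstruction is a dynamo instability of infinitely thin magnetic sheets. We prove that the instability saturates in every suitable weak solution, and that the saturated energy cannot be carried by layers of positive thickness. No symmetry or additional regularity is assumed of the solution. As a consequence, the vanishing vertical resistivity limit is not compact in $L^2$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and the main results}
\subsection{Background and motivation}
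We study the incompressible MHD system
\begin{equation}\label{MHD}
\begin{cases}
\p_tu-\Delta u+u\cdot\nabla u-B\cdot\nabla B+\nabla p=f,\\
\p_tB-\Dh B-\mu\p_3^2B+u\cdot\nabla B-B\cdot\nabla u=g,\\
\nabla\cdot u=\nabla\cdot B=0,
\end{cases}\qquad t>0,\ x\in\R^3 .
\end{equation}
Here $\Dh=\p_1^2+\p_2^2$, $\mu\ge0$ is the vertical resistivity, $f$ is a body force, and the divergence-free field $g$ is the curl of an applied electromotive force. The known results fall into three groups.
\begin{enumerate}[(i)]
\item \emph{$\mu>0$.} Leray's compactness method \cite{Le} gives global weak solutions for all finite-energy data and forces \cite{DL,ST}. They can be constructed so as to obey a local energy inequality, on which the partial regularity theory rests \cite{CKN,HX}.
\item \emph{$\mu=0$, regular data.} The theory follows that of the Navier--Stokes system with horizontal viscosity \cite{CDGG,If,Fu}. Li \cite{Li} proved global well-posedness of the unforced system for small data in $H^k$, $k\ge2$. For localized data he also obtained $L^p$ decay rates and asymptotic profiles. For planar systems with partial dissipation, large regular data are treated in \cite{CW,LY}.
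\item \emph{$\mu=0$, finite energy.} The energy controls $\nabla u$ and $\nh B$. This gives a meaning to every term, but it gives no compactness for $B_\h\otimes B_\h$ in $x_3$. The same gap occurs for the anisotropic Navier--Stokes system. The recent papers \cite{DW,YWW} study the energy balance of its weak solutions, and it is pointed out in \cite{DW} that their existence for general $L^2$ data is unknown even in two dimensions.
\end{enumerate}
The basic question for large solutions is therefore whether horizontal magnetic diffusion suffices for Leray's theory. We know of no earlier result in either direction. We answer the question in the negative, for the forced system and in the class of suitable weak solutions.

\subsection{The main results}
A \emph{suitable weak solution} on $(0,T)$ with $\mu=0$ and zero initial data is a weakly continuous pair $(u,B)\in L^\infty(0,T;L^2)$ with $\nabla u,\nh B\in L^2(0,T;L^2)$ and $\|(u,B)(t)\|_{L^2}\to0$ as $t\to0$. It is required to solve \eqref{MHD}, with the usual pressure, and to satisfy
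\begin{multline}\label{LEI}
\p_t\tfrac{|u|^2+|B|^2}2-\tfrac12\Delta|u|^2-\tfrac12\Dh|B|^2+|\nabla u|^2+|\nh B|^2\\
+\nabla\cdot\Big(\tfrac{|u|^2+|B|^2}2u+pu-(u\cdot B)B\Big)\le f\cdot u+g\cdot B
\end{multline}
in the sense of distributions. All products are integrable by Lemma \ref{ani} below, which also bounds the nonlinear part of $p$ in $L^{4/3}_tL^2_x$. For $\mu>0$ one adds $\mu(|\p_3B|^2-\frac12\p_3^2|B|^2)$ to the left-hand side.

\begin{thm}\label{thm1}
Let $\mu=0$ and $\epsilon>0$. There exist $f,g\in C^\infty((0,\infty)\times\R^3)$, supported in $\{t\le1,\ |x|\le C\sqrt t\}$, with
\[
\nabla\cdot g=0,\qquad\|(f,g)(t)\|_{L^2}\le Ct^{-3/4},\qquad\|(f,g)\|_{L^1(0,\infty;L^2)}\le\epsilon,
\]
such that for no $T>0$ does \eqref{MHD} have a suitable weak solution on $(0,T)$ with zero initial data.
\end{thm}

\begin{cor}\label{cor1}
Let $f,g$ be as above and $\mu_n\downarrow0$. Let $(u^n,B^n)$ be suitable weak solutions of \eqref{MHD} with $\mu=\mu_n$ and zero initial data. Then for no $T>0$ does a subsequence converge strongly in $L^2((0,T)\times\R^3)$.
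\end{cor}

\begin{rem}
\begin{enumerate}[(1)]
\item Theorem \ref{thm1} excludes all suitable weak solutions, and not just the limits of one approximation scheme. In particular, the forces are symmetric about the plane $x_3=0$, but the solution is not assumed to be.
\item The bound $t^{-3/4}$ is the scale-invariant one. For forces that are smooth up to $t=0$, a local strong solution exists.
\item Both forces are used, and so is \eqref{LEI}, with test functions independent of $x_3$. The unforced problem is not decided here.
\end{enumerate}
\end{rem}

The force $f$ drives a self-similar flow that compresses the fluid towards the plane $x_3=0$. This flow is weakly unstable to infinitely thin horizontal magnetic sheets. The source $g$ injects a sequence of small seed layers at times accumulating at $t=0$. The proof by contradiction has four steps.
\begin{itemize}
\item Rest phases in the forcing make every solution small at some times. An $\varepsilon$-regularity theorem and the restoring effect of magnetic tension keep it small at all times.
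\item The velocity must inherit the symmetry of the forces, so that $x_3=0$ is a material plane.
\item The magnetic field is then a sum of thin layers, one for each seed. Their amplitudes all solve the same linear equation on the plane.
\item The instability keeps the total amplitude away from zero. Hence the seeds injected after any given time carry only a small fraction of the energy. Since every seed is injected at a positive time, this is impossible.
\end{itemize}

The main new ingredients are the sheet instability with its saturation, an $\varepsilon$-regularity theorem for the vertically integrated energy, and a proof of symmetry for solutions with no vertical regularity. The idea of forcing an unstable self-similar profile comes from the work on non-uniqueness in \cite{JS,Vi,ABC}. We also use the induction on scales of \cite{CKN}, Gaussian weights as in \cite{GW}, the commutator argument of \cite{DiL} (see \cite{DW,YWW} for anisotropic versions), doubling of variables \cite{Kr,BJ}, and the classical method of invariant cones.

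Section \ref{li} contains the linear estimates. Sections \ref{ap}, \ref{sy} and \ref{ex} carry out the first step, the second step, and the last two steps. Section \ref{con} contains closing remarks.

\medskip\noindent\textbf{Notations.} We write $\|\cdot\|$ for the $L^2$ norm in space, and $|F|_r$ for the $L^r$ norm in the vertical variable alone. We put $L^r_\vv X_\h=L^r(\R_{x_3};X(\R^2))$, $\|F\|_*=\|F\|^{1/4}\|\nh F\|^{3/4}$ and
\[
\omega=\min(|x_3|,1),\qquad\widetilde F(x)=(F_\h,-F_3)(x_\h,-x_3).
\]
A field is \emph{symmetric} if $\widetilde F=F$. The Helmholtz projection is $\mathbb P$. On a time interval we set
\[
E=L^\infty_tL^2\cap L^2_tL^2_\vv H^1_\h,\qquad E^*=L^1_tL^2+L^2_tL^2_\vv H^{-1}_\h .
\]
By interpolation, $L^{2/(2-\sigma)}_tL^2_\vv H^{-\sigma}_\h\subset E^*$ for $0\le\sigma\le1$. A cylinder $Q_r$ is a set $(t-r^2,t)\times D_r$, where $D_r\subset\R^2$ is a disc of radius $r$. For a function on $I\times\R^2$, extended by zero, we define
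\[
[F]_\alpha^2=\sup_{Q_r,\ r\le1}r^{-\alpha}\iint_{Q_r}|F|^2 .
\]

\section{Linear estimates}\label{li}
\subsection{Preliminary lemmas}
\begin{lemm}\label{ani}
One has $|F|_\infty^2\le2|F|_2|\p_3F|_2$ and $|F|_2\le C(|\omega F|_2+|\omega\p_3F|_2)$. If $F$ vanishes at $x_3=0$, then $|F/\omega|_2\le C(|F|_2+|\p_3F|_2)$. If $\nabla\cdot q=0$, then $\|q_3\|_{L^\infty_\vv\dot H^{-1/2}_\h}\le C\|q\|$. Moreover,
\begin{gather}
\|F\|^2_{L^\infty_\vv L^4_\h}\le C\|F\|^2_{L^\infty_\vv\dot H^{1/2}_\h}\le C\|\nh F\|\|\p_3F\|,\qquad
\|F\|^2_{L^2_\vv L^4_\h}\le C\|F\|\|\nh F\|,\label{a1}\\
\Big|\int cFG\Big|\le C\|c\|_{L^\infty_\vv\dot H^{-1/2}_\h}\|F\|_*\|G\|_*,\label{a2}\\
\Big|\int F\cdot\nabla w\cdot F\Big|\le C\|\nabla w\|\,\|F\|^{1/2}\big(\|\nh F\|+\|\p_3F_3\|\big)^{3/2}.\label{a3}
\end{gather}
\end{lemm}
\begin{proof}
The first three bounds are the inequalities of Agmon and Hardy on the line. Agmon's inequality, applied at each horizontal frequency, gives the bounds in $L^\infty_\vv\dot H^{\pm1/2}_\h$. The rest of \eqref{a1} consists of the planar Sobolev and Ladyzhenskaya inequalities. Estimate \eqref{a2} follows from the planar product law $\dot H^{3/4}\cdot\dot H^{3/4}\subset\dot H^{1/2}$. In \eqref{a3}, use \eqref{a2} for $F_\h\cdot\nh w$, and put $F_3$ in $L^\infty_\vv L^4_\h$ for the remaining term.
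\end{proof}

\begin{lemm}\label{dec}
Let $\TT$ be a symmetric matrix field with $\int\TT_{kl}\,dx_3=0$ for $k,l\le2$. Then $\nabla\cdot\TT=\nabla\cdot S$, where
$|S|_1\le C(|\omega\TT|_1+|\omega\nh\TT|_1+|\TT e_3|_1)$.
\end{lemm}
\begin{proof}
For $k,l\le2$, let $\TT'_{kl}$ equal $\TT_{kl}$ for $|x_3|>1$ and $\frac12\int_{-1}^1\TT_{kl}\,dx_3$ for $|x_3|\le1$. The hypothesis gives $|\TT'|_1\le2|\omega\TT|_1$. Also $\TT_{kl}-\TT'_{kl}=\p_3M_{kl}$, where $M$ is supported in $|x_3|\le1$ and $|\nh M|_1\le C|\omega\nh\TT|_1$. Now write $\p_k\TT_{kl}=\p_k\TT'_{kl}+\p_3(\p_kM_{kl})$.
\end{proof}

Let $\KK$ be the kernel of $e^{t\Delta}\mathbb P$, and let $k=(\sqrt t+|x|)^{-4}$. Recall that $|\nabla^j\KK|\le C(\sqrt t+|x|)^{-3-j}$. Below, $*$ denotes convolution in space and time.

\begin{lemm}\label{mor}
Let $I=(t_1,t_2)$ with $|I|\le1$.
\begin{enumerate}[(1)]
\item If $S$ is supported in $I$, then on $I$
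\[
[\,|k*S|_2]_{5/2}\le C|I|^{1/8}[\,|S|_1]_2,\qquad[\,|\nabla\KK*\nabla\cdot S|_2]_{5/2}\le C[\,|S|_2]_{5/2}.
\]
The same holds if $S$ depends on a parameter and $|\cdot|_1$, $|\cdot|_2$ are followed by an $L^2$ norm in that parameter.
\item Let $Z(t,x_\h)$ take values in a Hilbert space. Suppose that
\[
(\p_t-\Dh)|Z|^2+2|\nh Z|^2\le R_0+\nh\cdot R_1,\qquad\iint_{Q_r}\big(|R_0|+r^{-1}|R_1|\big)\le Ar^{9/4}
\]
on $I$, for all $r\le1$. Then
\begin{align*}
\|Z\|_{L^\infty}^2+[\nh Z]_2^2&\le C\|Z(t_1)\|^2_{L^\infty}+CA|I|^{1/8},\\
\|Z(t_2)\|_{L^\infty}^2&\le C|I|^{-1}\|Z(t_1)\|^2+CA|I|^{1/8}.
\end{align*}
\end{enumerate}
\end{lemm}
\begin{proof}
(1) Fix $Q_r$ and consider first the part of $S$ over $Q_{2r}$. Since $\int|k|_2\,dx_\h=Ct^{-3/4}$, Young's inequality bounds its contribution to $\||k*S|_2\|_{L^2(Q_r)}$ by $C\min(r^2,|I|)^{1/4}r[\,|S|_1]_2$. The part at parabolic distance $\rho=2^lr$ contributes at most
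\[
C\rho^{-7/2}\iint_{Q_\rho}|S|_1\le C\rho^{-3/4}|I|^{1/8}[\,|S|_1]_2
\]
pointwise. Summing in $l$ gives the first bound. For the second, use the energy inequality for the near part and $|\nabla^2\KK|_1\le C\rho^{-4}$ for the far parts.

(2) Test with the backward heat kernel whose pole lies at a time distance $r^2\le|I|$ above the top of $Q_r$. The dyadic shell of size $\rho$ contributes $CA\rho^{1/4}$, with Gaussian decay for $\rho^2>|I|$. Larger cylinders are covered by cylinders with $r^2=|I|$. For the last bound let $r\to0$.
\end{proof}

\begin{lemm}\label{com}
Let $u\in L^4_tH^1$ be divergence free, and let $b\in E$ solve $\p_tb+\nabla\cdot(ub)-\Dh b=r\in E^*$. Then the vertical mollifications of $b$ solve the same equation with right-hand sides converging to $r$ in $E^*$. Hence $b\in C_tL^2$, and the energy identity holds with any bounded Lipschitz weight. The induction equation in \eqref{MHD}, with this $u$, is well posed in $E$ for divergence-free data in $L^2$ and sources in $L^1_tL^2$.
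\end{lemm}
\begin{proof}
Let $b_\epsilon=J_\epsilon*b$. The horizontal commutator tends to zero in $E^*$ because $u_\h b\in L^2_tL^2$. The vertical one equals
\[
\int J_\epsilon'(x_3-z)\big(u_3(z)-u_3(x_3)\big)b(z)\,dz-\p_3u_3\,b_\epsilon .
\]
Difference quotients of $u_3$ are averages of $-\nh\cdot u_\h$. By \eqref{a1} and \eqref{a2}, this expression is bounded in $L^{8/5}_tL^2_\vv H^{-3/4}_\h$ by $C\|u\|_{L^4_tH^1}\|b\|_{L^{8/3}_tL^2_\vv H^{3/4}_\h}$. It tends to zero for smooth $u$ and $b$, and hence in general. For the last assertion, $B\cdot\nabla u\in E^*$ by Lemma \ref{ani}. Then \eqref{a3} and Gronwall's lemma give an a priori bound and uniqueness. Existence follows by smoothing $u$.
\end{proof}

\subsection{The linearized equations in similarity variables}
We put $\tau=\log t$ and $y=x/\sqrt t$. We multiply $u,B$ by $t^{1/2}$ and $f,g$ by $t^{3/2}$, and keep all names. Then $\p_t$ becomes $\p_\tau-\Theta$, where $\Theta=\frac12(1+y\cdot\nabla)$ satisfies $\int\Theta F\cdot F=-\frac14\|F\|^2$. The heat estimates give
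\[
\|e^{\sigma(\Delta+\Theta)}\mathbb P\nabla\cdot S\|\le Ce^{-\sigma/4}\min\big\{\sigma^{-3/4}\||S|_1\|,\ (1+\sigma^{-7/8})\|S\|_{H^{-3/4}}\big\},
\]
and $\|S\|_{H^{-3/4}}\le C\||S|_1\|$. Suppose that
\[
\p_\tau z-\Theta z-\Delta z+\mathbb P\nabla\cdot(u'\otimes z+z\otimes u'')=\mathbb P\nabla\cdot S,\qquad|u'|_2+|u''|_2\le c_*,
\]
with $c_*$ a small absolute constant. The terms with $u',u''$ can be absorbed, so Young's inequality yields
\begin{equation}\label{S1}
\|e^{\tau/8}z\|_{L^r(\sigma,\sigma';L^2)}\le Ce^{\sigma/8}\|z(\sigma)\|+C\|e^{\tau/8}S\|_{L^r(\sigma,\sigma';H^{-3/4})},\qquad r=2,\infty .
\end{equation}
If $z$ is bounded in $L^2$ on $(-\infty,\sigma)$, the Hardy--Littlewood--Sobolev inequality yields
\begin{equation}\label{S2}
\sup_I\|z\|_{L^4(I;L^2)}\le C\sup_I\||S|_1\|_{L^2(I\times\R^2)},
\end{equation}
where $I$ runs over the unit intervals in $(-\infty,\sigma)$.

Consider a thin layer $B=(m(y_3)b(\tau,y_\h),0)$ with $y_3m'\approx-m/2$, in a symmetric flow with trace $v=u_\h|_{y_3=0}$. Formally it obeys $\p_\tau b=\LL_vb$, where
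\[
\LL_vb=\Delta b+\tfrac12y\cdot\nabla b+\tfrac14b-v\cdot\nabla b+b\cdot\nabla v-\tfrac12(\nabla\cdot v)b\qquad\text{on }\R^2 .
\]
This reduction is justified in Section \ref{ex}. For $V=\nabla\Phi$ put $\Psi=|y|^2/4-\Phi$. Then $\LL_V$ is self-adjoint on $\mathcal H=L^2(e^\Psi dy)$, because
\begin{equation}\label{schr}
e^{\Psi/2}\LL_Ve^{-\Psi/2}=\Delta-\tfrac14|\nabla\Psi|^2-\tfrac14+\nabla^2\Phi .
\end{equation}
Let $\phi$ be a normalized top eigenfunction. Put $\varphi=e^{\Psi/2}\phi$, and let $\Sigma=\phi\otimes\phi\,\delta_0(y_3)$ be the stress of the corresponding sheet. For $w\in H^1(\R^3)$ with trace $v=w_\h|_{y_3=0}$ we define
\[
\Lambda(w)=\int_{\R^2}\tfrac12(v\cdot\nabla\Psi)|\varphi|^2+\varphi\cdot\nabla v\cdot\varphi .
\]
This is the first-order change of the eigenvalue caused by $w$.

\begin{lemm}\label{flow}
For each small $\kappa>0$ there are $\Phi\in C_c^\infty(\R^2)$ and a symmetric divergence-free $U\in C_c^\infty(\R^3)$ with the following properties. Their supports and bounds, and the constants $c>0$ and $H\in(0,1)$, are uniform in $\kappa$.
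\begin{enumerate}[(1)]
\item $\Phi\ge0$, $|V|\le0.45|y_\h|$ and $\nabla\cdot V\ge-\frac18$. Moreover $U=(V,-y_3\nabla\cdot V)$ for $|y_3|\le H/2$, $U=0$ for $|y_3|\ge H$, $U_3/y_3\le\frac18$, and $|U|_2\le c_*/4$.
\item The top eigenvalue of $\LL_V$ is simple and equals $\kappa$. The rest of the spectrum lies below $-c$, and $\int\phi\cdot\int e^{-\Phi}\phi\ge c$.
\item The solution $w_*\in H^1$ of
$-\Delta w_*-\Theta w_*+\mathbb P\nabla\cdot(U\otimes w_*+w_*\otimes U)=\mathbb P\nabla\cdot\Sigma$
satisfies $\Lambda(w_*)\le-c$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $0\le\chi\le1$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $\gamma\in[0.9,1.1]$ put
\[
\Phi=\gamma\,\chi\Big(\frac{\log|y_\h|}{\log R}\Big)\Big(\frac{y_1^2}5+\frac{3y_2^2}{20}\Big),\qquad U=\big(\zeta'(y_3)V,\,-\zeta(y_3)\nabla\cdot V\big).
\]
Here $\zeta$ is odd, supported in $[-H,H]$ and equal to $y_3$ on $[-H/2,H/2]$, with $0\le\zeta/y_3\le1$ and $|\zeta'|\le C$. Property (1) holds for large $R$ and then small $H$.

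For $R=\infty$, \eqref{schr} is a pair of harmonic oscillators. Its top eigenvalue is $\frac34(\gamma-1)$, the gap below it is at least $0.06$, and $\phi$ is a multiple of $e^{-\Psi}e_1$. As $R\to\infty$, the potentials converge locally uniformly and stay below $C-c|y|^2$. So the eigenvalues converge. The maximum principle for $|\varphi|$ and elliptic regularity show that $\varphi$ converges in $C^1$, with uniform Gaussian bounds. All this is uniform in $\gamma$. Thus (2) holds for large $R$ and a suitable $\gamma$.

The operator $\mathcal R=\int_0^\infty e^{\sigma(\Delta+\Theta)}\mathbb P\,d\sigma$ maps $H^{-1}$ to $H^1$, by the energy estimate. Also $\|U\otimes w\|\le C\sup|U|_2\|w\|_{H^1}$. Hence $w_*$ is given by a Neumann series, and it tends to $w^0=\mathcal R\nabla\cdot\Sigma$ in $H^1$ as $H\to0$. It remains to show that $\Lambda(w^0)<0$ for $R=\infty$. In that case $\varphi=\sqrt{G}e_1$ with $G$ a Gaussian, and
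\[
\Lambda(w^0)=\int_{y_3=0}G\,\big(\p_1w^0_1+\tfrac12\nh\cdot w^0_\h\big).
\]
Since $\phi_1^2$ is a Gaussian, $\widehat{w^0_k}=i\xi_1(\delta_{k1}-\xi_k\xi_1|\xi|^{-2})s(\xi)$ with
\[
s(\xi)=\int_0^\infty e^{-3\sigma/2}e^{-(1-e^{-\sigma})|\xi|^2}\,\widehat{\phi_1^2}(e^{-\sigma/2}\xi_\h)\,d\sigma>0 .
\]
So $\p_1w_1^0$ and $\nh\cdot w^0_\h$ have the Fourier transforms $-\xi_1^2(1-\xi_1^2|\xi|^{-2})s$ and $-\xi_1^2\xi_3^2|\xi|^{-2}s$. As $\widehat G>0$, we get $\Lambda(w^0)<0$.
\end{proof}

We now build a weighted energy adapted to this mode. For large constants $K,M$, put
\[
\Psi_M=\min(\Psi,M),\qquad\varrho=\exp(\Psi_M+K\omega^2)\ge1,
\]
where now $\omega=\min(|y_3|,1)$. Let $u=aU+w\in L^4_{\rm loc}H^1$ with $0\le a(\tau)\le1$. If $B$ solves the induction equation, Lemma \ref{com} shows that $F=\varrho^{1/2}B$ satisfies
\begin{equation}\label{id}
\tfrac12\tfrac d{d\tau}\|F\|^2=\QQ_a(F)+\mathcal T(w,F)+\int\varrho^{1/2}g\cdot F,
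\end{equation}
where
\begin{align*}
\QQ_a(F)&=\int-|\nh F|^2+\Big(\tfrac14|\nabla\Psi_M|^2-\tfrac14+\tfrac12\big(aU-\tfrac y2\big)\cdot\nabla\log\varrho\Big)|F|^2+aF\cdot\nabla U\cdot F,\\
\mathcal T(w,F)&=\int\tfrac12(w\cdot\nabla\log\varrho)|F|^2+F\cdot\nabla w\cdot F .
\end{align*}
We write $F=A(y_3)(\varphi,0)+F^\perp$ with $A=\int F_\h\cdot\varphi\,dy_\h$, and set
\[
\NN(F)^2=\|F\|^2+\|\nh F\|^2+\||\nabla\Psi_M|F\|^2,\qquad\DD(F)^2=\NN(F^\perp)^2+\|\omega F\|^2 .
\]
Note that $c\DD\le\NN\le C(\DD+\|F\|)$.

\begin{lemm}\label{form}
There are $K,c,C$, independent of $\kappa$ and $M$, such that the following holds for $M\ge M(\kappa)$.
\begin{enumerate}[(1)]
\item $\QQ_a(F)\le2\kappa\|F\|^2-c\DD(F)^2-c(1-a)\NN(F)^2$ for every $F$.
\item If $\nabla\cdot B=0$, and $F$ is either $\varrho^{1/2}B$ or $\omega\varrho^{1/2}B$, then
\begin{equation}\label{T1}
|\mathcal T(w,F)|\le C\|w\|_{H^1}\|F\|^{1/2}\NN^{3/2}.
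\end{equation}
\item If $\nabla\cdot B=0$ and $F=\varrho^{1/2}B$, then
\begin{align}
\big|\mathcal T(w,F)-\|F\|^2\Lambda(w)\big|&\le C\|w\|_{H^1}\big(\|F\|^{1/2}\NN\DD^{1/2}+\kappa\|F\|^2\big),\label{T2}\\
\big\|B\otimes B-\|F\|^2\Sigma\big\|_{H^{-3/4}}&\le C\big(\|F\|\NN^{3/4}\DD^{1/4}+\kappa\|F\|^2\big).\label{T3}
\end{align}
\end{enumerate}
\end{lemm}
\begin{proof}
(1) The form is affine in $a$ and acts on each horizontal plane separately. On $\{\Psi<M\}$ we have
\[
|\nabla\Psi|^2-y_\h\cdot\nabla\Psi=|V|^2-\tfrac14|y_\h|^2\le-c|\nabla\Psi|^2 .
\]
This gives $\QQ_0\le-c\NN^2$, and also settles the planes $|y_3|>1$ for $a=1$.

Let $a=1$ and $y_3=0$. The component $F_3$ contributes at most $-c\NN(F_3)^2$, because $\nabla\cdot V\ge-\frac18$. The component $F_\h$ contributes the form $\mathfrak q_M$ of \eqref{schr}, with $\nabla\Psi$ replaced by $\nabla\Psi_M$. Take $\chi_1^2+\chi_2^2=1$, with $\chi_1=1$ for $|y_\h|\le\sqrt M$ and $\chi_1=0$ for $|y_\h|\ge2\sqrt M$. Then
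\[
\mathfrak q_M(F)=\mathfrak q_\infty(\chi_1F)+\mathfrak q_M(\chi_2F)+O(M^{-1})\|F\|^2,\qquad\mathfrak q_M(\chi_2F)\le-\tfrac14\|\chi_2F\|^2 .
\]
So $\mathfrak q_M\le-c\|\cdot\|^2$ on $\varphi^\perp$. Together with $\mathfrak q_M\le-\frac14\NN^2+C\|\cdot\|^2$, this gives $\mathfrak q_M\le-c\NN^2$ on $\varphi^\perp$. Moreover $\mathfrak q_M(\varphi,\cdot)\to\kappa\langle\varphi,\cdot\rangle$ in norm as $M\to\infty$. This proves the required bound on the plane $y_3=0$.

For $0<|y_3|\le1$, the coefficients involving $U$ change the integrand by at most $C|y_3||F_\h||F_3|+Cy_3^2|F|^2$. The vertical weight adds at most $-\frac38Ky_3^2|F|^2$. It suffices to take $K$ large.

(2) In both cases $\|\p_3F_3\|\le C\NN$; in the second case we use Hardy's inequality from Lemma \ref{ani}. Now apply \eqref{a1} and \eqref{a3}.

(3) Integrate by parts horizontally and use \eqref{a1}. The terms of $\mathcal T$ containing $F^\perp$, which include all terms with $F_3$, are then bounded by $C\|w\|_{H^1}\|F\|^{1/2}\NN\DD^{1/2}$. In $\mathcal T(w,A\varphi)$ we replace $w$ by its trace and drop the vertical weight. The error is at most
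\[
C\|w\|_{H^1}\int\omega^{1/2}A^2\le C\|w\|_{H^1}\|F\|^{3/2}\DD^{1/2}.
\]
Replacing $\Psi_M$ by $\Psi$ costs $\kappa\|w\|_{H^1}\|F\|^2$ for large $M$. Finally $\|F\|^2-\|A\|^2=\|F^\perp\|^2$. This proves \eqref{T2}.

For \eqref{T3}, the terms containing $F^\perp$ are bounded in $L^1_\vv L^2_\h$ by $C\|F\|(\NN\DD)^{1/2}$. For the main term, $\|\delta_z-\delta_0\|_{H^{-3/4}(\R)}\le C\omega(z)^{1/4}$ gives
\[
\big\|e^{-K\omega^2}A^2-\|A\|^2\delta_0\big\|_{H^{-3/4}(\R)}\le C\|F\|^{7/4}\DD^{1/4}.
\]
We conclude by noting that $e^{-\Psi_M}\varphi\otimes\varphi\to\phi\otimes\phi$ in $L^2$ as $M\to\infty$.
\end{proof}

\section{A priori bounds for suitable weak solutions}\label{ap}
\subsection{The forces and reformulation of the equations}
The parameters are fixed in the following order: a small $\theta>0$, with $\kappa=\theta^2$; then $M$; then large integers $N$ and $L$; and finally $\frac12\ge h_1,h_2,\dots>0$, with $h_{j+1}\le h_j^2$. Unless stated otherwise, $C$ and $c$ depend on none of them.

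Let $P=N+L$ and $\tau_n=-nP$. We call $[\tau_n,\tau_n+N]$ a \emph{rest phase} and $[\tau_n+N,\tau_{n-1}]$ an \emph{active phase}. Let $a(\tau)$ be smooth and $P$-periodic. It equals $1$ on the active phases and $0$ on $[\tau_n+\theta,\tau_n+N-\theta]$, and it is monotone in between. We define
\[
f=(\p_\tau-\Theta-\Delta)(aU)+a^2U\cdot\nabla U .
\]

Fix a nonzero $\psi\in C_c^\infty(-2,-1)$, and put
\[
\mathfrak M_j=c_j\,{\rm sgn}(y_3)|y_3|^{1/2}\psi\Big(\frac{\log|y_3|}{|\log h_j|}\Big),\qquad m_j=\mathfrak M_j',
\]
with $c_j$ chosen so that $\|m_j\|=1$. The $m_j$ are even and have disjoint supports, contained in $h_j^2<|y_3|<h_j$. For small $h_j$ they satisfy
\begin{equation}\label{mj}
\|\mathfrak M_j\|\le h_j,\qquad\|y_3m_j'+\tfrac12m_j\|\le C/|\log h_j| .
\end{equation}
Let $\beta\in C_c^\infty(\R^2)$ be $\phi$ cut off at a large radius. This radius is independent of $\theta$ and is fixed in Lemma \ref{cone}. Let $0\le\eta\in C_c^\infty(-1,0)$ have integral $1$. We define
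\[
g=\sum_{j\ge1}g_j,\qquad g_j=\epsilon_j\,\eta(\tau-\tau_j)\big(m_j\beta,\,-\mathfrak M_j\nabla\cdot\beta\big),\qquad\epsilon_j=\theta^2(3/4)^j .
\]
Both forces are symmetric. After multiplication by a cutoff in time, equal to $1$ near $t=0$, they have the size and support stated in Theorem \ref{thm1}.

\emph{From now on we assume that a suitable weak solution exists on some interval $(0,T)$.} We fix $n_0$ such that $\tau_{n_0}+3$ precedes both $\log T$ and the cutoff, and we consider only $\tau\le\tau_{n_0}$. Put
\[
w=u-aU,\qquad X=\|(w,B)\|,\qquad\ee=|w|_2^2+|B|_2^2,\qquad\dd=|\nabla w|_2^2+|\nh B|_2^2 .
\]
Then
\[
\p_\tau w-\Theta w-\Delta w+\mathbb P\nabla\cdot(u\otimes w+w\otimes aU)=\mathbb P\nabla\cdot(B\otimes B).
\]
We subtract from \eqref{LEI} the identities obtained by testing with the smooth field $aU$, and integrate vertically. On any interval $t\in(e^{-3},1)$ obtained by rescaling, this gives in the original variables
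\begin{equation}\label{col}
(\p_t-\Dh)\ee+2\dd\le\nh\cdot\mathsf J+C\ee+|g|_2^2,\qquad|\mathsf J|\le C\big(\ee+\ee^{5/4}\dd^{1/4}+|pw|_1\big).
\end{equation}
Hence, for almost every $\sigma$ and all $\sigma'\in[\sigma,\sigma+3]$,
\begin{equation}\label{en}
X(\sigma')^2+\int_\sigma^{\sigma'}\!\!\int\dd\le CX(\sigma)^2+C\sup_{[\sigma,\sigma']}\|g\|^2 .
\end{equation}
Where $a=0$ we have the better bound $X(\sigma')\le e^{-(\sigma'-\sigma)/4}X(\sigma)$. The energy inequality from $t=0$ gives $X\le C$, since $\int|a'|=2$ over each period. Therefore
\begin{equation}\label{rest}
X(\tau)\le Ce^{-(\tau-\tau_n)/4}\qquad\text{on the rest phase starting at }\tau_n .
\end{equation}

\subsection{Boundedness of the vertically integrated energy}
\begin{prop}\label{eps}
There is $\varepsilon_0>0$ with the following property. Suppose that $X+\|g\|+\sup|g|_2\le\varepsilon\le\varepsilon_0$ on $(\sigma-3,\sigma)$, and rescale so that $e^\sigma=1$. Then, in the original variables,
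\begin{gather*}
\|\ee\|_{L^\infty}+[\dd^{1/2}]_2^2\le C\varepsilon^2\quad\text{on }(e^{-2},1),\\
\|w\|_{L^4(e^{-1},1;H^1)}\le C\varepsilon^2+C\sup_{(e^{-2},1)}\|w\| .
\end{gather*}
\end{prop}
\begin{proof}
Fix a point with $t\in(e^{-2},1)$, and translate it to $x_\h=0$. Consider the cylinders with this vertex and radii $r_k=2^{-k}r_0$, where $r_0$ is small. Put
\[
A_k=r_k^{-2}\Big(\operatorname*{ess\,sup}_t\int_{D_{r_k}}\ee+\iint_{Q_{r_k}}\dd\Big),\qquad\alpha_n^2=\varepsilon^2r_0^{-2}+\max_{k\le n}A_k .
\]
Let $r=r_k$ with $k\le n$, and let $\alpha=\alpha_n$. Since $|\nh\sqrt\ee|^2\le\dd$, Ladyzhenskaya's inequality gives $\iint_{Q_r}\ee^2\le C\alpha^4r^4$. Hence $\iint_{Q_r}\ee^{5/4}\dd^{1/4}\le C\alpha^3r^{7/2}$.

The pressure is $p=(-\Delta)^{-1}\p_i\p_j\TT_{ij}$, where $\TT$ is the sum of $w\otimes w-B\otimes B$ and terms bounded by $C|w|$ and supported in a fixed ball. We split $\TT$ using $\chi(x_\h)^2$, where $\chi=1$ on $D_{2r}$ and $\chi$ is supported in $D_{4r}$. By duality and \eqref{a3}, applied to $\chi w$ and $\chi B$, the near part satisfies
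\[
\|p_{\rm near}\|\le C(\alpha r)^{1/2}\Big(\int_{D_{4r}}\dd+r^{-2}\ee\Big)^{3/4}+C\alpha r .
\]
The kernel is $O(|x|^{-3})$, so the far part satisfies
\[
\|p_{\rm far}\|_{L^2(D_r\times\R)}\le Cr\int_{|x_\h|>2r}\frac{\ee+\ee^{1/2}}{|x_\h|^{5/2}}\le C(\alpha+\alpha^2)r^{1/2}.
\]
Since $\|w\|_{L^2(D_r\times\R)}\le\alpha r$, we obtain $\iint_{Q_r}|\mathsf J|\le C(\alpha^2+\alpha^3)r^{7/2}$.

Now test \eqref{col} with the backward heat kernel at scale $r_n$, cut off to $Q_{r_0}$. On the $k$-th dyadic shell this function is $O(r_k^{-2})$ and its gradient is $O(r_k^{-3})$. Summing over the shells gives
\[
A_n\le C\varepsilon^2r_0^{-2}+Cr_0^{1/2}(\alpha_n^2+\alpha_n^3).
\]
Also $\alpha_n\le2\alpha_{n-1}$, and $\alpha_0\le C\varepsilon/r_0$ by \eqref{en}. If $r_0$ and then $\varepsilon_0$ are small, induction gives $\alpha_n\le C\varepsilon/r_0$ for all $n$. This proves the first bound.

For the second, we use Duhamel's formula from $t=e^{-2}$. The terms $w\cdot\nabla w$ and $\nh\cdot(B_\h\otimes B)$ have $|\cdot|_1\le C(\ee\dd)^{1/2}$, which is $O(\varepsilon^2)$ in $L^2_{t,x_\h}$. Since $\|\nabla e^{t\Delta}S\|\le Ct^{-3/4}\||S|_1\|$, the Hardy--Littlewood--Sobolev inequality handles them. The other terms are derivatives of $B_3B$ and of terms bounded by $C|w|$. We have $\|B_3B\|\le C\varepsilon\|B\|^{1/2}\|\nh B\|^{1/2}$, so maximal regularity in $L^4_tL^2$ handles these.
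\end{proof}

\subsection{Saturation of the instability}
\begin{prop}\label{sat}
Let $\theta$ be small, $M\ge M(\kappa)$, and $N$ large. Let $F=\varrho^{1/2}B$. Then, for all $\tau\le\tau_{n_0}$ and all unit intervals $I$ in this range,
\[
X^2+\|F\|^2+\|\ee\|_{L^\infty}+\int_I\NN(F)^2+\|w\|^2_{L^4(I;H^1)}\le C\theta .
\]
Moreover $X\le C\sqrt\theta\,e^{-(\tau-\tau_n)/4}$ on the rest phases.
\end{prop}
\begin{proof}
Consider an active phase, starting at $\sigma_0$. By \eqref{rest} we may choose $N$ so that $e^{M+K}X^2\le\theta^4$ on $[\sigma_0-3,\sigma_0]$. Let $[\sigma_0,\sigma_*]$ be the largest part of the phase on which $\|F\|^2\le\theta$ and $\|w\|^2\le\theta$.

By \eqref{en}, $X\le C\sqrt\theta$ up to $\sigma_*+1$, so Proposition \ref{eps} applies up to that time. In particular, $w$ and $B$ are continuous in $L^2$ there, and \eqref{id} holds. Since $\||B\otimes B|_1\|\le C\theta$, estimate \eqref{S1} and Proposition \ref{eps} give
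\begin{equation}\label{wth}
\|w\|+\|w\|_{L^4(I;H^1)}\le C\theta\qquad\text{on }[\sigma_0,\sigma_*].
\end{equation}
So the constraint on $w$ is not attained. Lemma \ref{form}, Young's inequality and $\|\varrho^{1/2}g\|\le C\theta^2$ now give
\begin{equation}\label{slow}
\|F(\sigma')\|^2-\|F(\sigma)\|^2+c\int_\sigma^{\sigma'}\DD^2\le C\theta^2(1+\sigma'-\sigma),\qquad\sigma_0\le\sigma<\sigma'\le\sigma_* .
\end{equation}

Suppose that $\|F(\sigma_*)\|^2=\theta$. Then $\sigma_*-\sigma_0\ge c/\theta$. Let $\ell=8\log(1/\theta)$. On $[\sigma_*-\ell,\sigma_*]$, inequality \eqref{slow} shows that
\[
\big|\|F\|^2-\theta\big|+\int\DD^2\le C\ell\theta^2,\qquad\int\NN^2\le C\ell\theta .
\]
By \eqref{T3} and \eqref{wth}, the tensor $B\otimes B-w\otimes w-\theta\Sigma$ is $O(\ell^{1/2}\theta^{9/8})$ in $L^2_\tau H^{-3/4}$ on this interval. We apply \eqref{S1} to $w-\theta w_*$ and find that it is $o(\theta)$ in $L^2(I_*;L^2)$, where $I_*=(\sigma_*-1,\sigma_*)$. Since $|\Lambda(z)|\le C\|z\|^{1/2}\|z\|_{H^1}^{1/2}$, it follows that
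\[
\int_{I_*}\Lambda(w)=\theta\Lambda(w_*)+o(\theta),\qquad\int_{I_*}|\Lambda(w)|\le C\theta .
\]
Integrating \eqref{id} over $I_*$ and using \eqref{T2}, we obtain
\[
\tfrac12\|F(\sigma_*)\|^2-\tfrac12\|F(\sigma_*-1)\|^2\le\theta^2\Lambda(w_*)+o(\theta^2)<0 .
\]
Here every $o(\cdot)$ refers to $\theta\to0$ and is uniform in the other parameters. This contradicts $\|F(\sigma_*-1)\|^2\le\theta$. So $\sigma_*$ is the end of the phase, and the bounds hold on all active phases.

On the following rest phase, \eqref{en} and the decay for $a=0$ give the bound on $X$, so Proposition \ref{eps} applies again. There, \eqref{id} and Lemma \ref{form} give
\[
\tfrac d{d\tau}\|F\|^2+c\NN^2\le C\big(a+\|w\|_{H^1}^4\big)\|F\|^2,
\]
which yields the remaining bounds.
\end{proof}

\section{Symmetry of the velocity}\label{sy}
Put $q=u-\widetilde u=w-\widetilde w$. The aim of this section is to show that $q=0$.

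\subsection{Concentration of the magnetic field near the plane}
\begin{lemm}\label{thin}
Let $B'\in E_{\rm loc}$ be any divergence-free solution of the induction equation with velocity $u$ and source $g'$. Put $F'=\varrho^{1/2}B'$ and $G=\omega F'$. Then
\begin{equation}\label{G}
\tfrac d{d\tau}\|G\|^2+c\NN(G)^2\le C\|w\|_{H^1}^4\|G\|^2+C\|q\|\|F'\|_*\|G\|_*+C\|\omega\varrho^{1/2}g'\|^2 .
\end{equation}
Moreover, for every $J\ge n_0$ and every unit interval $I\subset(-\infty,\tau_J-1)$,
\begin{equation}\label{hJ}
\|\omega B\|_{E(I)}+\|q\|_{L^4(I;L^2)}\le Ch_{J+1}.
\end{equation}
\end{lemm}
\begin{proof}
The function $G$ satisfies \eqref{id} with the additional term
\[
\int_{|y_3|<1}\frac{aU_3-y_3/2+w_3}{y_3}\,|G|^2 .
\]
The part without $w_3$ is at most $-\frac38\int_{|y_3|<1}|G|^2$. By Lemma \ref{form}(1), its sum with $\QQ_a(G)$ is at most $-c\NN(G)^2$. Next write $2w_3=(w_3+\widetilde w_3)+q_3$. The first summand is odd in $y_3$, so its quotient by $y_3$ is an average of $-\nh\cdot(w_\h+\widetilde w_\h)$. Now \eqref{a1}, \eqref{a2}, \eqref{T1} and the bound on $q_3$ in Lemma \ref{ani} give \eqref{G}.

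Take $B'=B$. Let $\alpha$ and $\alpha'$ be the suprema, over the intervals $I$ in question, of $\sup_I\|G\|+\|\NN(G)\|_{L^2(I)}$ and of $\|q\|_{L^4(I;L^2)}$. Both are finite by Proposition \ref{sat}. That proposition also gives $\|\,\|F\|_*\|_{L^{8/3}(I)}\le C\sqrt\theta$. Only the seeds $g_j$ with $j>J$ act before $\tau_J-1$. Integrating \eqref{G} from $-\infty$, we therefore obtain
\[
\alpha^2\le C\sqrt\theta\,\alpha\alpha'+Ch_{J+1}^2 .
\]
On the other hand, $q$ solves the linear equation leading to \eqref{S2}, with $u'=u$, $u''=\widetilde u$ and stress $B\otimes B-\widetilde B\otimes\widetilde B$. Lemma \ref{dec} applies to this stress. Together with Hardy's inequality for $B_3$, it replaces the stress by a tensor $S$ with
\[
|S|_1\le C\ee^{1/2}\big(|\omega B|_2+|\omega\nh B|_2\big).
\]
Thus $\alpha'\le C\sqrt\theta\,\alpha$, and \eqref{hJ} follows for small $\theta$.
\end{proof}

\subsection{Comparison with the mirror image}
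\begin{prop}\label{sym}
Suppose that each $h_{J+1}$ is small enough in terms of $J$, $h_1,\dots,h_J$ and the earlier parameters. Then $u=\widetilde u$ for $\tau\le\tau_{n_0}$.
\end{prop}
\begin{proof}
Fix $J\ge n_0$. We work in the original variables, with
\[
t_0=e^{\tau_J-2},\qquad t_1=e^{\tau_J-1},\qquad t_*=e^{\tau_{n_0}} .
\]
In this proof, constants may depend on $J$, $h_1,\dots,h_J$ and the earlier parameters. They do not depend on the later $h_j$, on $n_0$, or on the solution. We redefine $\dd=1+|\nabla u|_2^2+|\nh B|_2^2$. By Propositions \ref{eps} and \ref{sat}, on $(t_0/e,t_*)$,
\[
|u|_2+|B|_2\le C,\qquad[\dd^{1/2}]_2\le C,\qquad|u|_\infty+|B_3|_\infty\le C\dd^{1/4}.
\]
The forces are smooth there, with bounds of the admissible kind.

\emph{Step 1: preliminary bounds.} We have $|\nh\cdot(B_\h\otimes B)|_1\le C\dd^{1/2}$ and $|B_3B|_2+|u\otimes u|_2\le C\dd^{1/4}$. So Duhamel's formula and Lemma \ref{mor}(1) give
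\begin{equation}\label{gradu}
[\,|\nabla u|_2]_{5/2}\le C\qquad\text{on }(t_0,t_*).
\end{equation}
On $(t_0/e,t_1)$, the function $\omega B$, with values in $L^2(\R_{x_3})$, satisfies the hypothesis of Lemma \ref{mor}(2), with $|R_0|\le C\dd^{3/4}$ and $|R_1|\le C\dd^{1/4}$. By \eqref{hJ},
\[
|\omega B|_2^2\le C\delta^{-1}h_{J+1}^2+C\delta^{1/8}\qquad\text{on }(t_0,t_1)
\]
for every small $\delta$. On the same interval, $\iint_{Q_r}|q|_2^2\le C\min(h_{J+1}^2,r^4)$. Therefore
\begin{equation}\label{l0}
\sup|\omega B|_2+[\,|q|_2]_{5/2}\le\lambda_0\qquad\text{on }(t_0,t_1),
\end{equation}
where $\lambda_0=Ch_{J+1}^{c}$.

Put $\Gamma(t)=[\,|q|_2]_{5/2}$, computed on $(t_0,t)$. Fix $t\in[t_1,t_*]$ and let $\lambda=\min(1,\lambda_0+\Gamma(t))$, so that $\Gamma(t)\le C\lambda$. For $s\in\R$ write $u^s=u(\cdot+se_3)$, and define
\[
\bu_s=u^s-\widetilde u,\qquad\bB_s=B^s-\widetilde B,\qquad\omega_\lambda=\lambda+\omega,\qquad\kk(s)=\lambda^3(\lambda+|s|)^{-4}.
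\]
Then $\int s^2\kk\le C\lambda^2$ and $|\kk'|\le4\kk/(\lambda+|s|)$. Let $\chi$ be a smooth function of time that vanishes near $t_0$ and equals $1$ after $t_1$. We regard $Z=\chi\omega_\lambda\bB_s$ as a function of $(t,x_\h)$ with values in $L^2(dx_3\,\kk\,ds)$, and put
\[
W=\chi\Big(\int\big(|\bu_s|_2^2+|\omega_\lambda\nabla\bu_s|_2^2\big)\kk\,ds\Big)^{1/2},\qquad\mathcal Z(t')=\|Z\|_{L^\infty}+[\nh Z]_2\ \text{ on }(t_0,t').
\]
Both $\mathcal Z$ and $[W]_{5/2}$ are finite. Steps 2--4 prove that $\mathcal Z(t)\le C\lambda$.

\emph{Step 2: the stress.} Let
\[
\TT_s=B^s\otimes B^s-\widetilde B\otimes\widetilde B=\bB_s\otimes B^s+\widetilde B\otimes\bB_s,\qquad
\mathfrak S_s=\dd^{1/2}\big(|\omega_\lambda\bB_s|_2+|s|\big)+|\omega_\lambda\nh\bB_s|_2 .
\]
Hardy's inequality and $\nabla\cdot\bB_s=0$ give $|\bB_{s,3}|_2\le C\mathfrak S_s$. Hence also $|\bB_{0,3}|_2\le C\mathfrak S_s$, because $|B_3^s-B_3|_2\le C|s|\dd^{1/2}$. Write $2\widetilde B_3=(B_3+\widetilde B_3)-\bB_{0,3}$. The first summand is odd in $x_3$, so $|(B_3+\widetilde B_3)/\omega|_2\le C\dd^{1/2}$. It follows that
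\begin{equation}\label{stress}
|\omega_\lambda\TT_s|_1+|\omega_\lambda\nh\TT_s|_1+|\TT_se_3|_1\le C\mathfrak S_s,\qquad
|\omega_\lambda\TT_se_3|_2^2\le C|\omega_\lambda\bB_s|_2\,\mathfrak S_s .
\end{equation}
Translation and reflection preserve $\int B_\h\otimes B_\h\,dx_3$. So Lemma \ref{dec} gives $\nabla\cdot\TT_s=\nabla\cdot S_s$ with $|S_s|_1\le C\mathfrak S_s$, and $S_s$ does not depend on $\lambda$. On $(t_0,t')$, the function $\chi(\int\mathfrak S_s^2\kk\,ds)^{1/2}$ has $[\cdot]_2\le C(\mathcal Z(t')+\lambda)$.

\emph{Step 3: the velocity.} We claim that
\begin{equation}\label{W}
[W]_{5/2}\le C\big(\mathcal Z(t')+\lambda\big)\qquad\text{on }(t_0,t'),\quad t'\le t .
\end{equation}
Since $|\bu_s|_2\le|q|_2+|s||\nabla u|_2$, the first term of $W$ contributes $C\lambda$, by \eqref{gradu}. For the second term we use
\begin{equation}\label{duh}
\chi\bu_s=\KK*\big(\chi\nabla\cdot(S_s+S_s')+\chi'\bu_s\big),
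\end{equation}
where $S_s'=-u^s\otimes\bu_s-\bu_s\otimes\widetilde u+e_3\otimes\int_0^sf^{s'}ds'$. The term with $\chi'$ contributes $C\lambda$, because the gradient of the heat kernel is integrable.

Since $\omega_\lambda$ is Lipschitz, an integration by parts shows that
\[
\big|\omega_\lambda\nabla\KK*\nabla\cdot S-\nabla\KK*(\omega_\lambda\nabla\cdot S)\big|\le Ck*|S|
\]
for any tensor $S$. Next, $\omega_\lambda\nabla\cdot S_s=\omega_\lambda\nabla\cdot\TT_s$ is the sum of $\p_3(\omega_\lambda\TT_se_3)$ and terms with $|\cdot|_1\le C\mathfrak S_s$. Likewise $\omega_\lambda\nabla\cdot S_s'=\nabla\cdot(\omega_\lambda S_s')+O(|S_s'|)$. For every $\delta>0$ we have
\[
|S_s'|_1\le C(|\bu_s|_2+|s|),\qquad|\omega_\lambda S_s'|_2\le\delta|\omega_\lambda\nabla\bu_s|_2+C_\delta(|\bu_s|_2+|s|).
\]
Now apply Lemma \ref{mor}(1), using \eqref{stress}, and absorb the term with $\delta$. This proves \eqref{W}.

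\emph{Step 4: the magnetic field.} Since $\p_3B^s=\p_s\bB_s$,
\[
(\p_t+\widetilde u\cdot\nabla+\bu_{s,3}\p_s-\Dh)\bB_s=\bB_s\cdot\nabla\widetilde u+B^s\cdot\nabla\bu_s-\bu_{s,\h}\cdot\nh B^s+g^s-g .
\]
We multiply by $2\chi^2\omega_\lambda^2\kk\,\bB_s$ and integrate in $(x_3,s)$. This is justified by mollifying $B$ vertically, as in Lemma \ref{com}. The transport terms produce a horizontal divergence and the integral of $|Z|^2$ against
\[
\mathsf c=2\widetilde u_3\frac{\omega'}{\omega_\lambda}+\p_3u_3^s+\bu_{s,3}\frac{\kk'}\kk .
\]
Into this we substitute $2\widetilde u_3=(u_3+\widetilde u_3)-q_3$ and $\bu_{s,3}=(u_3^s-u_3)+q_3$. We use $\p_3u_3=-\nh\cdot u_\h$, the oddness of $u_3+\widetilde u_3$, and the identity
\[
q_3(x_3)=\int_{x_3}^{x_3+1}q_3\,dz+\nh\cdot\int_{x_3}^{x_3+1}(x_3+1-z)\,q_\h\,dz .
\]
We find $\mathsf c=\mathsf c_0+\nh\cdot\mathsf c_1$, where $|\mathsf c_0|+|\mathsf c_1|\le C\mathfrak m$ and
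\[
\mathfrak m=|u|_\infty+|q|_2/\lambda,\qquad[\mathfrak m]_{5/2}\le C\quad\text{on }(t_0,t).
\]

We move all horizontal derivatives off $\mathsf c_1$, $\widetilde u$ and $\bu_s$. In the terms with $\p_3\widetilde u$ and $\p_3\bu_s$, we put $\omega_\lambda\bB_{s,3}$ and $B_3^s$ in $L^\infty(\R_{x_3})$. The term with $\chi'$ is $O(\lambda^2)$ by \eqref{l0}. Write $Z_1=|Z|+|\nh Z|$. Then $Z$ satisfies the differential inequality of Lemma \ref{mor}(2), with
\begin{align*}
|R_0|&\le C(\mathfrak m|Z|+W)Z_1+C\dd^{1/2}|Z|\big(W+|Z|^{1/2}Z_1^{1/2}\big)+C\lambda(|Z|+\lambda),\\
|R_1|&\le C(\mathfrak m|Z|+W)|Z| .
\end{align*}
By H\"older's inequality and \eqref{W}, we may take $A=C(\mathcal Z(t')+\lambda)^2$ on $(t_0,t')$. Hence
\[
\mathcal Z(t')\le C\mathcal Z(t'')+C(t'-t'')^{1/16}\big(\mathcal Z(t')+\lambda\big),\qquad t_0\le t''<t'\le t .
\]
Since $Z$ vanishes near $t_0$, iteration over short intervals gives $\mathcal Z(t)\le C\lambda$.

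\emph{Step 5: conclusion.} We average the identity
\[
\bB_0=(\bB_{-s})^s-(\bB_{s'})^s+\bB_{s+s'}
\]
over $|s|,|s'|\le\lambda$. Shifts of this size change $\omega_\lambda$ by a bounded factor. So $\chi|\omega_\lambda\bB_0|_2\le C|Z|$ and $\chi|\omega_\lambda\nh\bB_0|_2\le C|\nh Z|$. By Steps 2 and 4,
\[
[\chi|S_0+S_0'|_1]_2\le C\big(\lambda_0+\Gamma(t)\big)\qquad\text{on }(t_0,t).
\]
This holds for every $t\in[t_1,t_*]$. Use \eqref{duh} with $s=0$, split the time integral at $t''<t$, and apply Lemma \ref{mor}(1):
\[
\Gamma(t)\le C\big(\lambda_0+\Gamma(t'')\big)+C(t-t'')^{1/8}\big(\lambda_0+\Gamma(t)\big).
\]
Since $\Gamma(t_1)\le\lambda_0$, iteration gives $\Gamma(t_*)\le Ch_{J+1}^c$. We choose $h_{J+1}$ so that the right-hand side is at most $1/J$. Letting $J\to\infty$ gives $q=0$.
\end{proof}

\section{Asymptotic expansion and nonexistence}\label{ex}
\subsection{Expansion of the magnetic field in thin layers}
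We return to similarity variables, and let $v=u_\h|_{y_3=0}=aV+w_\h|_{y_3=0}$. Since $|w|_\infty^4\le4\ee\dd$,
\begin{equation}\label{tr}
\|v-aV\|_{L^4(I\times\R^2)}^4\le C\theta\int_I\|\nabla w\|^2 .
\end{equation}
Let $\mathcal H^1$ be the form domain of $\LL_V$ in $\mathcal H$. For a vector field $v'$, a horizontal integration by parts and Ladyzhenskaya's inequality give
\[
|\langle(\LL_{v+v'}-\LL_v)b,b'\rangle|\le C\|v'\|_{L^4}\Big(\|b\|_{\mathcal H^1}\|b'\|_{\mathcal H^1}^{1/2}\|b'\|_{\mathcal H}^{1/2}+\|b'\|_{\mathcal H^1}\|b\|_{\mathcal H^1}^{1/2}\|b\|_{\mathcal H}^{1/2}\Big).
\]
So $\p_\tau b=\LL_vb$ is well posed in $\mathcal H$. Moreover, on a unit interval $I$, its propagator in $\mathcal L(\mathcal H)$ is a locally Lipschitz function of $v\in L^4(I\times\R^2)$. For $j\ge n_0$, let $b_j$ be the solution of
\[
\p_\tau b_j=\LL_vb_j+\epsilon_j\eta(\tau-\tau_j)\beta,\qquad b_j=0\ \text{ for }\tau\le\tau_j-1 .
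\]

\begin{prop}\label{expn}
Suppose that each $h_j$ is also small enough in terms of $j$ and the earlier parameters. Then, for $n\ge n_0$ and $\tau\le\tau_n$,
\[
\Big\|B(\tau)-\sum_{j\ge n}\big(m_jb_j(\tau),0\big)\Big\|\le\sum_{j\ge n}\epsilon_j=4\epsilon_n .
\]
\end{prop}
\begin{proof}
Let $B_j$ solve the induction equation with velocity $u$, source $g_j$, and zero data at $\tau_j-1$. The field $B-\sum_{j\le J}B_j$ solves the homogeneous equation after $\tau_J-1$. Since $q=0$, \eqref{G} shows that its norm with weight $\omega$ decays exponentially from that time on. Hence $\sum_{j\le J}\omega B_j\to\omega B$ in $L^2$ as $J\to\infty$. The $m_j$ have disjoint supports, so it suffices to prove that
\[
\|B_j-(m_jb_j,0)\|_{E(\tau_j-1,\tau_{n_0})}\to0\qquad\text{as }h_j\to0,
\]
for fixed $j$ and uniformly over all solutions. We drop the index $j$, and write $B'$ for $B_j$. Constants may now depend on $j$ and on the earlier parameters.

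The fields $B'$ and $mb$ are bounded in $E$, and \eqref{G} gives $\|\omega B'\|_E\le Ch$. Next, $|u(y_\h,y_3)-u(y_\h,0)|$ is bounded both by $|y_3|^{1/2}|\p_3u|_2$ and by $C|\p_3u|_2^{1/2}$. Also $u_3=0$ on the plane. Since $\nabla u\in L^4_\tau L^2$, we obtain
\begin{equation}\label{holder}
\Big\|\sup_{|y_3|\le z}\|u(\cdot,y_3)-(v,0)\|_{L^3_\h}\Big\|_{L^6_\tau}\le Cz^{1/6}.
\end{equation}
Recall that $E\subset L^3_\tau L^2_\vv L^6_\h$. So multiplication by a function in $L^6_\tau L^\infty_\vv L^3_\h$, before or after one horizontal derivative, maps $E$ to $E^*$.

The component $B_3'$ solves a transport-diffusion equation with the potential $-\nh\cdot u_\h$ and the source
\[
g_3+\nh\cdot(u_3B'_\h)-u_3\nh\cdot B'_\h .
\]
This source tends to zero in $E^*$. Indeed, we use \eqref{holder} for $|y_3|\le\sqrt h$, and $\|\omega B'\|_E\le Ch$ elsewhere. By Lemma \ref{com}, \eqref{a2} and Gronwall's lemma, $B_3'\to0$ in $E$. Then \eqref{a1} shows that $B_3'\p_3u_\h\to0$ in $L^{4/3}_\tau L^2_\vv L^{4/3}_\h\subset E^*$.

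The difference $D=B'_\h-mb$ has zero data and solves
\[
(\p_\tau-\Theta+u\cdot\nabla-\Dh)D-D\cdot\nh u_\h=B_3'\p_3u_\h-r,
\]
where
\begin{multline*}
r=m\big((u_\h-v)\cdot\nh b-b\cdot\nh(u_\h-v)\big)+\Big(\frac{u_3}{y_3}+\nh\cdot v\Big)y_3m'b\\
-\big(\nh\cdot v+\tfrac12\big)\big(y_3m'+\tfrac12m\big)b .
\end{multline*}
Here $u_3/y_3+\nh\cdot v=-\nh\cdot y_3^{-1}\int_0^{y_3}(u_\h-v)$. By \eqref{holder} and \eqref{mj}, $\|r\|_{E^*}\le C(h^{1/6}+1/|\log h|)$. Thus $D\to0$ in $E$, by the same energy estimate.
\end{proof}

\subsection{An invariant cone}
Let $\langle\cdot,\cdot\rangle$ be the scalar product of $\mathcal H$, and put
\[
\CC_\alpha=\big\{b\in\mathcal H:\ \|b-\langle b,\phi\rangle\phi\|_{\mathcal H}\le\alpha\langle b,\phi\rangle\big\}.
\]
Let $\mathcal P_n$ be the propagator of $\p_\tau b=\LL_vb$ from $\tau_n$ to $\tau_{n-1}$.

\begin{lemm}\label{cone}
One can fix $\alpha\in(0,1)$ and $\beta$ so that the following holds when $\theta$ is small and $N$, and then $L$, are large. There are $c_0,\delta_0\in(0,1)$, depending on these parameters, such that for $n>n_0$ and $b\in\CC_\alpha$:
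\begin{enumerate}[(1)]
\item $\|b\|_{L^2}\ge c\langle b,\phi\rangle$, $\mathcal P_nb\in\CC_{\alpha/2}$, and $\langle\mathcal P_nb,\phi\rangle\ge c_0\langle b,\phi\rangle$.
\item If $\int_{\tau_n}^{\tau_{n-1}}\|\nabla w\|^2\le\delta_0$, then $\langle\mathcal P_nb,\phi\rangle\ge2\langle b,\phi\rangle$.
\item $b_j(\tau_j)\in\CC_{\alpha/2}$ and $\frac12\epsilon_j\le\langle b_j(\tau_j),\phi\rangle\le2\epsilon_j$ for $j\ge n_0$.
\end{enumerate}
\end{lemm}
\begin{proof}
Consider first the rest phase, with the equivalent norm of $L^2(e^{|y|^2/4}dy)$. In this norm $e^{\sigma(\LL_0+3/4)}$ is a contraction. As $\sigma\to\infty$ it converges to the projection $\Pi b=(4\pi)^{-1}e^{-|y|^2/4}\int b$. By \eqref{tr}, \eqref{en} and Proposition \ref{sat}, the norms of $v$ in $L^4(I\times\R^2)$ over the unit intervals $I$ of the phase have sum $O(\theta^{1/4})$. So the propagator of the rest phase is
\[
e^{-3N/4}\big(\Pi+O(\theta^{1/4}+e^{-N/2})\big).
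\]
By Lemma \ref{flow}(2), $\langle\Pi\phi,\phi\rangle\ge c$. Fix $\alpha$ small enough for the first bound in (1), and so that $\langle\Pi b,\phi\rangle\ge c\langle b,\phi\rangle$ on $\CC_\alpha$. Then the rest phase maps $\CC_\alpha$ into $\CC_{\alpha_1}$, for a fixed $\alpha_1$. It multiplies $\langle b,\phi\rangle$ by at least $ce^{-3N/4}$.

Each unit step of the active phase is $e^{\LL_V}+O(\theta^{1/4})$. By the spectral gap, it maps $\CC_{\alpha'}$ into $\CC_{(1-c)\alpha'}$ for $\alpha/4\le\alpha'\le\alpha_1$. It multiplies $\langle b,\phi\rangle$ by at least $\frac12$. This gives (1) for large $L$.

Choose $L$ also so that $ce^{-3N/4}e^{\kappa L}\ge4$. By \eqref{tr}, the propagator of the active phase tends to $e^{L\LL_V}$ as $\delta_0\to0$. This gives (2).

Finally, $b_j(\tau_j)=\epsilon_j\big(\phi+O(\|\beta-\phi\|_{\mathcal H}+\theta^{1/4})\big)$. This gives (3) once $\beta$ is close to $\phi$.
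\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
All parameters are now fixed, and constants may depend on them. For $j\ge n\ge n_0$ put
\[
y_j(n)=\langle b_j(\tau_n),\phi\rangle>0,\qquad Y_n^2=\sum_{j\ge n}y_j(n)^2 .
\]
By Lemma \ref{cone}, $b_j(\tau_n)\in\CC_{\alpha/2}$. The $m_j$ are orthonormal, so Proposition \ref{expn} and Lemma \ref{cone}(1) show that $Y_n<\infty$. Also $Y_{n-1}\ge c_0Y_n$.

\emph{The total amplitude is bounded below.} Fix $k\ge1$. We have $Y_{n+i}\le c_0^{-i}Y_n$, so Proposition \ref{expn} gives $\|B\|\le C_k(Y_n+\epsilon_n)$ on $[\tau_{n+k},\tau_n]$. Since $\ee\le C\theta$, estimate \eqref{S1} then gives
\[
X(\tau_n)\le Ce^{-kP/8}+C_k(Y_n+\epsilon_n).
\]
As $X$ is continuous, we may iterate \eqref{en} from $\tau_n$. Choosing $k$ large, we find $\delta_1>0$ and $n_1>n_0$ such that Lemma \ref{cone}(2) applies whenever $n\ge n_1$ and $Y_n\le\delta_1$. In that case $Y_{n-1}\ge2Y_n$. By induction,
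\[
Y_n\ge\min\big(c_0\delta_1,\,2^{j-n}Y_j\big),\qquad j\ge n\ge n_1 .
\]
Since $2^jY_j\ge2^{j-1}\epsilon_j\to\infty$, we conclude that
\begin{equation}\label{low}
Y_n\ge c_0\delta_1\qquad\text{for all }n\ge n_1 .
\end{equation}

\emph{No layer can increase its share.} Let $i\ge j\ge n\ge n_1$. Both $b_i(\tau_j)$ and $b_j(\tau_j)$ lie in $\CC_{\alpha/2}$. Therefore
\[
\frac{b_i(\tau_j)}{y_i(j)}-\frac13\,\frac{b_j(\tau_j)}{y_j(j)}\in\CC_\alpha .
\]
After $\tau_j$ the two functions solve the same homogeneous equation, so this combination is still in $\CC_\alpha$ at time $\tau_n$. Hence $y_j(n)\,y_i(j)\le3\,y_j(j)\,y_i(n)$. Squaring and summing over $i\ge j$ gives
\[
y_j(n)\,Y_j\le6\epsilon_jY_n .
\]
Together with \eqref{low}, this yields
\[
Y_n^2=\sum_{j\ge n}y_j(n)^2\le\frac{36\,Y_n^2}{(c_0\delta_1)^2}\sum_{j\ge n}\epsilon_j^2 .
\]
Since $0<Y_n<\infty$, this is false for large $n$. So no suitable weak solution exists, and Theorem \ref{thm1} is proved. \qed

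\subsection{Proof of Corollary \ref{cor1}}
The energy inequality bounds $\nabla u^n$ and $\nh B^n$ in $L^2_tL^2$, and it gives $\|(u^n,B^n)(t)\|\le Ct^{1/4}$. Suppose that a subsequence converges in $L^2((0,T)\times\R^3)$. By Lemma \ref{ani} and interpolation, $u^n$ then converges in $L^4_tL^2$ and in $L^3_tL^2(\R^2;L^\infty(\R))$, and $B^n$ converges in $L^3_tL^2_\vv L^4_\h$. By \eqref{a3}, the pressures are bounded in $L^{4/3}_{\rm loc}((0,T);L^2)$. So we may pass to the limit in the equations and in the local energy inequality, where the dissipation is lower semicontinuous. The limit is a suitable weak solution with $\mu=0$, which contradicts Theorem \ref{thm1}. \qed

\section{Conclusion and remarks}\label{con}
For $\mu=0$, the loss of vertical compactness in \eqref{MHD} cannot be overcome by a better approximation scheme that preserves the local energy inequality. The solution itself may fail to exist. The proof suggests what is missing from the equations: a stress carried by the plane $x_3=0$, which acts like a surface tension and saturates the dynamo. Proposition \ref{expn} shows that an $L^2$ magnetic field cannot supply it.

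We close with the limits of the argument.
\begin{itemize}
\item We do not know whether the forces can be replaced by $L^2$ initial data. The linear strain in Lemma \ref{flow} must be of order one in similarity variables, so a small self-similar flow would not serve in place of $f$.
\item Inequality \eqref{LEI} is needed for Proposition \ref{eps}, which also uses the equality of the horizontal viscosity and resistivity. Weak solutions satisfying only the global energy inequality are not excluded here.
\item The argument relies on the induction equation being linear in $B$. It does not decide the existence problem for the Navier--Stokes or MHD systems with only horizontal viscosity.
\end{itemize}

\end{document}
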